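\documentclass[aps,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\qr}{q_{\rm rec}^2}
\newcommand{\xr}{x_{\rm rec}}
\newcommand{\Rp}{R^{(\phi)}}

\begin{document}
\title{Exact relations between the $q_{\rm rec}^2$-distributions of $B\to K M_X$ and $B\to K^* M_X$ decays\\
for a general dark sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all combinations of the $B\to KM_X$ and the longitudinal and transverse $B\to K^*M_X$ spectra that can arise from an invisible sector coupled to $b\to s$ bilinears with a left-handed $s$ quark. Neither the particle content nor the dynamics of this sector is specified. The result includes a sharp lower bound on the $K^*/K$ ratio. We then invert the smearing due to the $B$-meson motion in closed form, including its effect on the $K^*$ polarization. This gives exact relations between the distributions in the measured variable $\qr$. They replace the approximate relation previously found for broad scalar and vector mediators.
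\end{abstract}
\maketitle

\section{Introduction}
The branching fraction reported by Belle II \cite{belle2},
\begin{equation}
{\cal B}(B^+\to K^+M_X)=(2.3\pm0.7)\times10^{-5},
\end{equation}
where $M_X$ stands for an unobserved system, lies $2.7\sigma$ above the Standard-Model (SM) value for $B\to K\nu\bar\nu$. Light dark particles are a much-studied explanation \cite{altm,fridell,bolton,darklight,gaertner}, and $B\to K^*M_X$ is the natural channel in which to test it.

For a top-philic scalar mediator $\phi$, the ratio $\Rp(q^2)$ of the $K^*$ and $K$ spectra contains no dark-matter (DM) parameters \cite{bm}. The inclusive-tag analysis, however, measures a smeared variable $\qr$. Berezhnoy, Lucha and Melikhov \cite{blm1} found that the ratio of the smeared spectra satisfies
\begin{equation}
\label{approx}
\overline{\Rp}(\qr)\simeq\Rp(\qr)
\end{equation}
for two parameter sets with a broad mediator. They later treated a vector mediator in the same way and proposed the ratio as a probe of the mediator spin \cite{blm2,blm3}. The map from $q^2$ to $\qr$ was also derived in \cite{axion}. Rates for many specific invisible states are given in \cite{ks}, and $K^*$ polarizations, for one coupling at a time, in \cite{bolton}. An exact relation involving the polarization is known when only SM neutrinos are emitted \cite{buras,kitahara}; its violation by dark particles was left open in \cite{kitahara}.

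Here we remove both the choice of a DM model and the approximation in (\ref{approx}). We (i) find the exact region allowed for the $K$ and polarized $K^*$ spectra by an arbitrary invisible sector coupled to $s_L$ bilinears, and what remains of it when $s_R$ bilinears are added; (ii) express the measured $K^*$ distribution of the scalar scenario through the measured $K$ distribution, for any mediator line shape; and (iii) turn the general constraints into relations between weighted sums of inclusively tagged events.

\section{$B\to(K,K^*)M_X$ decays into a general invisible sector}
Consider the interaction
\begin{equation}
\label{L}
{\cal L}=\bar s_Lb_R\,{\cal O}+\bar s_L\gamma_\mu b_L\,{\cal O}^\mu+\bar s_L\sigma_{\mu\nu}b_R\,{\cal O}^{\mu\nu}+{\rm h.c.},
\qquad \partial_\mu{\cal O}^\mu=0.
\end{equation}
The operators ${\cal O}$, ${\cal O}^\mu$ and ${\cal O}^{\mu\nu}$ create the invisible states $X$. They may be composite, and the invisible sector may be strongly coupled. We require only Lorentz invariance and a positive norm, and work to first order in (\ref{L}). The scalar scenario of \cite{blm1}, the vector scenario of \cite{blm2} and the SM neutrinos are special cases. Non-conserved ${\cal O}^\mu$ and couplings to $s_R$ are discussed at the end of this section.

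The $K^*$ is treated as narrow, and the $\tau$-mediated tree contribution to the charged modes is understood to be subtracted. The momentum $q$ of $X$ is taken to be timelike, which excludes the emission of a single massless particle. We write $\lambda_h=\lambda(M_B^2,M_h^2,q^2)$, with $\lambda(a,b,c)=(a-b-c)^2-4bc$, and $\beta=(\lambda_{K^*}/\lambda_K)^{1/2}$. The spectra $d\Gamma/dq^2$ for the $K$, the longitudinal $K^*$ and the transverse $K^*$ are denoted by $G_K$, $G_L$ and $G_T$, and $G_{K^*}=G_L+G_T$. Relations between them refer to $0<q^2<(M_B-M_{K^*})^2$. They apply equally to the coefficients of any $\delta$-function terms.

In the rest frame of $q$, the first term of (\ref{L}) carries angular momentum $J=0$. Up to a common factor and phases, its hadronic matrix elements are \cite{blm1}
\begin{equation}
S_K=\frac{M_B^2-M_K^2}{m_b-m_s}\,f_0,\qquad S_L=\frac{\lambda_{K^*}^{1/2}}{m_b+m_s}\,A_0,
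\qquad\mbox{so that}\qquad \Rp=\beta\,\frac{S_L^2}{S_K^2}.
\end{equation}
Only the spatial components contribute to the second term. The bilinear in the third term is self-dual and is therefore fixed by its three $0i$ components. Each of these two terms thus couples a hadronic three-vector to an invisible three-vector and has $J=1$. We call the spherical components of the invisible vectors ${\cal O}_{i,m}$, with $i=1$ for the vector and $i=2$ for the dipole coupling, and $m=0,\pm1$.

The corresponding hadronic helicity amplitudes are standard \cite{ghz,bsz}. In $B\to K^{(*)}\ell^+\ell^-$, they multiply $C_9$ and $2m_bC_7/\sqrt{q^2}$, respectively. Dropping a common factor, we collect them in real two-component vectors,
\begin{align}
u_K&=\lambda_K^{1/2}\Big(f_+,\ \frac{\sqrt{q^2}\,f_T}{M_B+M_K}\Big),&
u_L&=8M_BM_{K^*}\Big(A_{12},\ \frac{\sqrt{q^2}\,T_{23}}{2(M_B+M_{K^*})}\Big),\nonumber\\
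u_\perp&=\sqrt{2\lambda_{K^*}}\Big(\frac{\sqrt{q^2}\,V}{M_B+M_{K^*}},\ T_1\Big),&
u_\parallel&=\sqrt2(M_B+M_{K^*})\Big(\sqrt{q^2}A_1,\ (M_B-M_{K^*})T_2\Big).
\label{u}
\end{align}
The $B\to K^*$ form factors are defined as in \cite{bsz}, and the helicities $\pm1$ correspond to $(u_\parallel\pm u_\perp)/\sqrt2$.

Summing the squared amplitude over all $X$ of momentum $q$ produces the Gram matrix of the matrix elements $\langle X|{\cal O}|0\rangle$ and $\langle X|{\cal O}_{i,m}|0\rangle$. This is a K\"all\'en--Lehmann spectral matrix (for its use with hidden sectors, see, e.g., \cite{contino}). It is positive semidefinite. By rotational invariance, it does not mix $J=0$ with $J=1$, and its $J=1$ block is proportional to $\delta_{mm'}$. Absorbing all channel-independent factors, we find
\begin{align}
G_K&=\lambda_K^{1/2}\big(S_K^2\,\rho_0+u_K^T\rho\,u_K\big),\nonumber\\
G_L&=\lambda_{K^*}^{1/2}\big(S_L^2\,\rho_0+u_L^T\rho\,u_L\big),\nonumber\\
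G_T&=\lambda_{K^*}^{1/2}\big(u_\perp^T\rho\,u_\perp+u_\parallel^T\rho\,u_\parallel\big).
\label{rates}
\end{align}
Here $\rho_0(q^2)\ge0$, and $\rho(q^2)$ is a positive semidefinite $2\times2$ matrix. Since the vectors (\ref{u}) are real, $\rho$ may be taken real and symmetric. Conversely, any such $\rho_0$ and $\rho$ at a given $q^2$ can be realized by narrow particles of mass $\sqrt{q^2}$. A scalar gives $\rho_0$. A vector boson with vector and dipole couplings gives an arbitrary $\rho$ of rank one, so two vector bosons give any $\rho$.

To eliminate $\rho_0$ and $\rho$, define $[u,u']=u_1u'_2-u_2u'_1$ and
\begin{equation}
D_{KL}=[u_K,u_L]^2,\quad D_{KT}=\sum_{j=\perp,\parallel}[u_K,u_j]^2,\quad
D_{LT}=\sum_{j=\perp,\parallel}[u_L,u_j]^2,\quad D_{TT}=[u_\perp,u_\parallel]^2.
\end{equation}
Choose the basis $e_0=(1/u_{K,1},0)$, $e_1=(-u_{K,2},u_{K,1})$. It satisfies $u_K\cdot e_0=1$, $[e_0,e_1]=1$, and $u\cdot e_1=[u_K,u]$ for every $u$. Completing the square shows that the positive semidefinite matrices are exactly
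\begin{equation}
\rho=c_0\,(e_0+se_1)(e_0+se_1)^T+c_1\,e_1e_1^T,\qquad c_0,c_1\ge0,\quad s\in\mathbb R.
\end{equation}
The last term does not contribute to $G_K$. Let $f$ be the fraction of $G_K$ due to $J=1$, and put $\alpha_j=u_j\cdot e_0$ and $d_j=[u_K,u_j]$. Then (\ref{rates}) becomes
\begin{equation}
\label{region}
\begin{pmatrix}G_L\\ G_T\end{pmatrix}
=G_K\left[(1-f)\begin{pmatrix}\Rp\\0\end{pmatrix}+f\begin{pmatrix}X_L(s)\\X_T(s)\end{pmatrix}\right]
+c\begin{pmatrix}D_{KL}\\D_{KT}\end{pmatrix},
\qquad 0\le f\le1,\quad s\in\mathbb R,\quad c\ge0,
\end{equation}
where
\begin{equation}
X_L(s)=\beta(\alpha_L+sd_L)^2,\qquad X_T(s)=\beta\sum_{j=\perp,\parallel}(\alpha_j+sd_j)^2.
\end{equation}
At each $q^2$, the form (\ref{region}) is \emph{necessary and sufficient} for the three spectra to arise from (\ref{L}). In the plane $(G_L/G_K,G_T/G_K)$, the curve $(X_L,X_T)$ is a (possibly degenerate) parabola. The allowed region is the closed convex hull of this parabola and the scalar-mediator point.

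The region implies a family of linear bounds. For real $t$, set $t_L=1$ and $t_\perp=t_\parallel=t$. Then $X_L+tX_T=\beta\sum_jt_j(\alpha_j+sd_j)^2$ is quadratic in $s$, with leading coefficient $\beta\Delta_t$, where
\begin{equation}
\Delta_t=D_{KL}+tD_{KT}.
\end{equation}
Lagrange's identity gives
\begin{equation}
\Big(\sum_jt_j\alpha_j^2\Big)\Big(\sum_jt_jd_j^2\Big)-\Big(\sum_jt_j\alpha_jd_j\Big)^2=\sum_{i<j}t_it_j(\alpha_id_j-\alpha_jd_i)^2,
\end{equation}
and $\alpha_id_j-\alpha_jd_i=[u_i,u_j][e_0,e_1]=[u_i,u_j]$. The extremal value of the quadratic is therefore
\begin{equation}
\label{Rt}
R_t=\beta\,\frac{t\,(D_{LT}+tD_{TT})}{D_{KL}+tD_{KT}}.
\end{equation}
It is a minimum for $\Delta_t>0$ and a maximum for $\Delta_t<0$. The last term of (\ref{region}) adds $c\Delta_t$ to $G_L+tG_T$. Hence
\begin{align}
G_L+tG_T&\ge\min\{\Rp,R_t\}\,G_K\qquad\mbox{if }\Delta_t>0,\nonumber\\
G_L+tG_T&\le\max\{\Rp,R_t\}\,G_K\qquad\mbox{if }\Delta_t<0.
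\label{bounds}
\end{align}
Each bound is attained, either at $f=c=0$ or at $f=1$, $c=0$ and the extremal $s$. The choice $t=1$ requires no polarization measurement:
\begin{equation}
\label{floor}
G_{K^*}\ge R_{\min}\,G_K,\qquad
R_{\min}=\min\left\{\Rp,\ \beta\,\frac{D_{LT}+D_{TT}}{D_{KL}+D_{KT}}\right\}.
\end{equation}

Without the dipole coupling, one has $s=c=0$. The values $R_L=X_L(0)$ and $R_T=X_T(0)$ are the SM ratios $G_L/G_K$ and $G_T/G_K$. Eliminating $f$ gives the sum rule
\begin{equation}
\label{sumrule}
G_L+\frac{\Rp-R_L}{R_T}\,G_T=\Rp\,G_K,\qquad 0\le G_T\le R_T\,G_K.
\end{equation}
It holds for any mixture of the scenarios of \cite{blm1,blm2}. Since the neutrinos are included in (\ref{L}), Eqs.~(\ref{region})--(\ref{sumrule}) apply to the full spectra, without subtracting the SM. They also apply to the excess alone if it does not interfere with the SM amplitude.

It remains to see what happens beyond (\ref{L}). By the quark equations of motion, the non-conserved part of ${\cal O}^\mu$ couples to $m_b\bar s_Lb_R-m_s\bar s_Rb_L$. If it is the only $J=0$ coupling, as for an axion-like particle coupled to the left-handed current, all the above holds with $\Rp$ replaced by $\Rp(m_b+m_s)^2/(m_b-m_s)^2$. More generally, suppose that in both channels the $s_R$ operators alone give at most $\delta^2<1$ times the rate of the $s_L$ operators alone. The square root of a rate is a norm of the amplitude, so the triangle inequality and (\ref{floor}) yield
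\begin{equation}
G_{K^*}\ge\Big(\frac{1-\delta}{1+\delta}\Big)^2R_{\min}\,G_K.
\end{equation}

For unrestricted $s_R$ couplings, parity implies that the $K$ and $\perp$ amplitudes contain the sum of the two chiral couplings, and the $L$ and $\parallel$ amplitudes their difference. The $\perp$--$\parallel$ interference cancels in the helicity sum. Thus (\ref{rates}) holds with one pair $(\rho_0^+,\rho^+)$ in the $K$ and $\perp$ terms and an independent pair $(\rho_0^-,\rho^-)$ in the others. Without dipoles, only the entries $\rho^\pm_{11}$ of $\rho^\pm$ survive, and the sole restriction on the non-negative spectra is
\begin{equation}
\label{anychir}
G_T\le\beta\,\frac{u_{\perp,1}^2}{u_{K,1}^2}\,G_K+\frac{u_{\parallel,1}^2}{u_{L,1}^2}\,G_L.
\end{equation}
Equality holds exactly when $\rho_0^\pm=0$, and is the differential form of the neutrino relation of \cite{buras,kitahara}. Dark sectors without dipole couplings can thus violate that differential relation in one direction only. With dipoles and $d_\perp\ne0$, the contributions $\rho_0^+$, $\rho_0^-$ and $\rho^+\propto e_1e_1^T$ feed only $G_K$, $G_L$ and $G_T$, respectively, and no restriction survives. Some assumption on the quark vertex is therefore unavoidable.

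\section{Kinematics}
The measured variable is $\qr=E_B^2+M_h^2-2E_BE_h$, where $h=K,K^*$ and the energies refer to the $\Upsilon(4S)$ frame \cite{belle2}. In this frame, the $B$ meson has velocity ${\rm v}=\tanh\xi\approx0.0623$. Let $\eta$ and $y$ be the rapidities of $h$ in the $B$ and $\Upsilon(4S)$ frames:
\begin{equation}
x=\cosh\eta=\frac{M_B^2+M_h^2-q^2}{2M_BM_h},\qquad
\xr=\cosh y=\frac{E_B^2+M_h^2-\qr}{2E_BM_h}.
\end{equation}
We write the first relation as $q^2=Q_h(\eta)$, an even function of $\eta$. The boost between the frames gives
\begin{equation}
\label{boost}
\xr=\cosh\eta\cosh\xi+\sinh\eta\sinh\xi\cos\Theta,
\end{equation}
where $\cos\Theta$ is uniformly distributed because the $B$ meson is spinless. The resulting rectangular spectra are well known \cite{agashe,blm1,axion}, and inverting boosted spectra is an old idea \cite{sternheimer}. We need an explicit inversion that also covers the polarization.

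At fixed $q^2$, the variable $\qr$ is uniform on an interval of length $\lambda_h^{1/2}\sinh2\xi$, defined by $|\eta-\xi|\le y\le\eta+\xi$. This condition is equivalent to $|y-\xi|\le\eta\le y+\xi$. The measured distribution $\overline G_h=d\Gamma_h/d\qr$, regarded as a function of $y$, is therefore
\begin{equation}
\label{forward}
\overline G_h(y)=C_h\big(Q_h(y-\xi)\big)-C_h\big(Q_h(y+\xi)\big),\qquad
C_h(Q)=\frac1{\sinh2\xi}\int_0^Q\frac{G_h\,dq^2}{\lambda_h^{1/2}},
\end{equation}
with $C_h(Q)=0$ for $Q\le0$. Adding (\ref{forward}) at $y=\eta+\xi,\ \eta+3\xi,\ \dots$ gives a telescoping sum:
\begin{equation}
\label{inverse}
C_h\big(Q_h(\eta)\big)=\sum_{k\ge0}\overline G_h\big(\eta+(2k+1)\xi\big).
\end{equation}
The terms vanish once $\eta+2k\xi\ge\ln(M_B/M_h)$, so at most twenty contribute.

In the scalar scenario, $G_{K^*}=\Rp G_K$ means $dC_{K^*}=r\,dC_K$, with $r=\Rp/\beta$. Put $q_\pm^2=\max\{0,Q_{K^*}(y\mp\xi)\}$. Then (\ref{forward}) and an integration by parts give
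\begin{equation}
\label{exact}
\overline G_{K^*}(y)=\int_{q_-^2}^{q_+^2}r\,dC_K
=r(q_+^2)\,C_K(q_+^2)-r(q_-^2)\,C_K(q_-^2)-\int_{q_-^2}^{q_+^2}r'(q^2)\,C_K(q^2)\,dq^2.
\end{equation}
With $C_K$ taken from (\ref{inverse}), this is the exact counterpart of (\ref{approx}). It fixes the measured $K^*$ distribution from the measured $K$ distribution, and contains neither DM parameters nor derivatives of the data.

Equation (\ref{exact}) also shows how much of (\ref{approx}) holds for every line shape. By (\ref{boost}), a given $q^2$ populates the $\qr$ interval with endpoints $(q^2-{\rm v}^2M_h^2\pm{\rm v}\lambda_h^{1/2})/(1-{\rm v}^2)$. We have $\lambda_h=a_h^2-4M_B^2q^2$ with $a_h=M_B^2+q^2-M_h^2$, so that
\begin{equation}
\lambda_K^{1/2}-\lambda_{K^*}^{1/2}=(M_{K^*}^2-M_K^2)\,\frac{a_K+a_{K^*}}{\lambda_K^{1/2}+\lambda_{K^*}^{1/2}}\ge M_{K^*}^2-M_K^2.
\end{equation}
Since ${\rm v}<1$, the $K^*$ interval lies strictly inside the $K$ interval. At equal $\qr$, therefore,
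\begin{equation}
\label{ratiobound}
0\le\overline{\Rp}(\qr)\le\max_{q_-^2\le q^2\le q_+^2}r(q^2).
\end{equation}
A narrow mediator gives $\overline{\Rp}=r(M_\phi^2)$ on the $K^*$ interval and zero on the rest of the $K$ interval, so neither bound can be improved in general.

We now turn to the polarization. In the $K^*\to K\pi$ rest frame, let $\theta$ and $\theta_{\rm rec}$ be the angles that the kaon makes with the $B$ and the $\Upsilon(4S)$ momenta. Only $\theta_{\rm rec}$ is measured with an inclusive tag. The angle $\omega$ between these two momenta follows from the product of the two four-velocities:
\begin{equation}
\label{omega}
\cosh\xi=x\,\xr-\sinh\eta\,\sinh y\,\cos\omega.
\end{equation}
For a fixed decay configuration, the $\Upsilon(4S)$ direction is isotropic in the $B$ frame, and its azimuth about the $K^*$ axis is unchanged by the boost to the $K^*$ frame. By the addition theorem for Legendre polynomials, the azimuthal average of $P_2(\cos\theta_{\rm rec})$ is $P_2(\cos\omega)P_2(\cos\theta)$.

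To perform the remaining average over $\Theta$, take a smooth function $\varphi$ with primitive $\Phi$, and put $\psi(y)=\Phi(\cosh y)$ and $\Psi(\eta)=\psi(\eta+\xi)-\psi(\eta-\xi)$. Equation (\ref{boost}) gives\footnote{The operator ${\cal A}$ is the spherical mean on the hyperbolic space of four-velocities. Its eigenfunctions, used in Sec.~IV, are the classical spherical functions \cite{helgason}.}
\begin{equation}
\label{A}
({\cal A}\varphi)(x)\equiv\frac12\int\varphi(\xr)\,d\cos\Theta=\frac{\Psi(\eta)}{2\sinh\xi\,\sinh\eta}.
\end{equation}
The average with $P_2(\cos\omega)$ reduces to the same operator:
\begin{equation}
\label{ladder}
\frac12\int(\xr^2-1)\,\varphi''(\xr)\,P_2(\cos\omega)\,d\cos\Theta=(x^2-1)\,({\cal A}\varphi)''(x).
\end{equation}
To prove this, note that by (\ref{omega})
\begin{equation}
\Pi\equiv(\xr^2-1)P_2(\cos\omega)=\frac{3(x\,\xr-\cosh\xi)^2}{2\sinh^2\eta}-\frac{\xr^2-1}{2}
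\end{equation}
is quadratic in $\xr$. At the endpoints $y=\eta\pm\xi$, one has $x\,\xr-\cosh\xi=\sinh\eta\sinh y$, so that
\begin{equation}
\Pi=\sinh^2y,\qquad \Pi'=3\coth\eta\,\sinh y-\cosh y,\qquad \Pi''=3\coth^2\eta-1.
\end{equation}
Integrating by parts, with $\psi'=\varphi\sinh y$ and $\psi''=\varphi'\sinh^2y+\varphi\cosh y$, we obtain
\begin{equation}
\label{parts}
\int\Pi\,\varphi''\,d\xr=\big[\Pi\varphi'-\Pi'\varphi+\Pi''\Phi\big]_{y=\eta-\xi}^{y=\eta+\xi}
=\Psi''-3\coth\eta\,\Psi'+(3\coth^2\eta-1)\Psi.
\end{equation}
The left-hand side of (\ref{ladder}) is (\ref{parts}) divided by $2\sinh\xi\sinh\eta$. Applying $(x^2-1)\partial_x^2=\partial_\eta^2-\coth\eta\,\partial_\eta$ to (\ref{A}) gives the same expression, which proves (\ref{ladder}).

\section{Data weighting}
We now construct event weights that depend only on measured quantities but have the same average as a prescribed function of the true ones. Let $\langle W\rangle_h=\int W\,d\Gamma_h$ denote the weighted rate in channel $h$. Take a smooth function $w$ of $q^2$, or equivalently of $x$, that vanishes near zero recoil, $x=1$. Put $F(\eta)=w(\cosh\eta)\sinh\eta$ for $\eta\ge0$ and $F=0$ for $\eta<0$. Define the finite sum
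\begin{equation}
\label{W0}
W_0[w](\cosh y)=\frac{2\sinh\xi}{\sinh y}\sum_{k\ge0}F'\big(y-(2k+1)\xi\big).
\end{equation}
For $\varphi=W_0[w]$, one has $\psi(y)=2\sinh\xi\sum_kF(|y|-(2k+1)\xi)$. It follows that $\Psi(\eta)=2\sinh\xi\,F(\eta)$: for $\eta\ge\xi$ the difference telescopes, and for $0\le\eta<\xi$ only the first term of $\psi(\eta+\xi)$ is present. Hence ${\cal A}W_0[w]=w$. This step remains valid if $w$ is only Lipschitz continuous. Define further
\begin{equation}
W_2[w](x)=(x^2-1)\frac{d^2}{dx^2}W_0[\tilde w](x),\qquad
\tilde w(x)=\int_1^x\frac{(x-x')\,w(x')}{x'^2-1}\,dx'.
\end{equation}
Since $(x^2-1)\tilde w''=w$, Eqs.~(\ref{A}) and (\ref{ladder}) give, for every spectrum,
\begin{align}
\big\langle W_0[w](\xr)\big\rangle_h&=\int w\,G_h\,dq^2,\nonumber\\
\big\langle W_2[w](\xr)\,P_2(\cos\theta_{\rm rec})\big\rangle_{K^*}&=\big\langle w\,P_2(\cos\theta)\big\rangle_{K^*}=\frac15\int w\,(2G_L-G_T)\,dq^2.
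\label{unbiased}
\end{align}
The last step uses the angular distribution $\frac32G_L\cos^2\theta+\frac34G_T\sin^2\theta$. Because $w$ is arbitrary, the measured distributions determine $G_K$, $G_L$ and $G_T$ uniquely. The whole region (\ref{region}) can thus be tested with an inclusive tag.

Explicitly, let $g(q^2)\ge0$ be a smooth window that vanishes near and above $(M_B-M_{K^*})^2$, and let $t(q^2)$ be smooth on its support. By (\ref{unbiased}), the measurable quantities
\begin{equation}
N_K[g]=\big\langle W_0[g]\big\rangle_K,\qquad
N_{K^*}[g,t]=\Big\langle\tfrac13W_0[(1+2t)g]+\tfrac53W_2[(1-t)g]\,P_2(\cos\theta_{\rm rec})\Big\rangle_{K^*}
\end{equation}
equal $\int g\,G_K\,dq^2$ and $\int g\,(G_L+tG_T)\,dq^2$. Equations (\ref{bounds}) and (\ref{sumrule}) become
\begin{align}
N_{K^*}[g,t]&\ge N_K\big[g\min\{\Rp,R_t\}\big]&&\mbox{if $\Delta_t>0$ on the window},\nonumber\\
N_{K^*}[g,t]&\le N_K\big[g\max\{\Rp,R_t\}\big]&&\mbox{if $\Delta_t<0$ on the window},\nonumber\\
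N_{K^*}\big[g,(\Rp-R_L)/R_T\big]&=N_K\big[g\Rp\big]&&\mbox{without dipole couplings}.
\label{measured}
\end{align}
These relations hold to all orders in ${\rm v}$ and for every line shape.

For smooth windows, the weight (\ref{W0}) stays close to $w$. Indeed, $2\xi\sum_kF'(y-(2k+1)\xi)$ is the midpoint rule, with step $2\xi$, for $\int_{-\infty}^yF'\,d\eta=F(y)$. The Peano kernel of this rule is bounded by $\xi^2/2$, so that
\begin{equation}
\Big|W_0[w]-\frac{\sinh\xi}{\xi}\,w\Big|\le\frac{\xi\sinh\xi}{2\sinh y}\int_0^y|F'''|\,d\eta,
\qquad \tfrac12\,\xi\sinh\xi\approx0.002.
\end{equation}

The beam-energy spread makes $\xi$ vary between events, independently of the decay. Equations (\ref{inverse}), (\ref{exact}) and (\ref{W0}) assume a fixed $\xi$, but (\ref{ladder}) is linear and survives averaging over any bounded distribution of $\xi$. For the Chebyshev polynomials $U_n(\cosh y)=\sinh[(n+1)y]/\sinh y$, Eq.~(\ref{A}) gives
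\begin{equation}
{\cal A}U_n=\gamma_nU_n,\qquad \gamma_n=\Big\langle\frac{\sinh[(n+1)\xi]}{(n+1)\sinh\xi}\Big\rangle_\xi\ge1.
\end{equation}
With $W_0[U_n]=U_n/\gamma_n$ in place of (\ref{W0}), the two relations (\ref{unbiased}) remain exact whenever $w$ and $w/(x^2-1)$, respectively, are polynomials. Any window can be approximated uniformly by such functions, and an error $\epsilon$ in $w$ changes the weighted rate by at most $\epsilon\Gamma_h$. The true spectra are therefore still determined uniquely.

An efficiency $\varepsilon_h(q^2)$, as used in \cite{fridell,blm1,axion}, is included by replacing $w$ with $w/\varepsilon_h$ in (\ref{unbiased}) and $r$ with $r\,\varepsilon_{K^*}/\varepsilon_K$ in (\ref{exact}). This assumes that $\varepsilon_h$ is smooth and nonzero in the range considered. A further nonzero factor depending on $\qr$ and $\theta_{\rm rec}$ can be divided out event by event. Detector resolution and the $K\pi$ $S$-wave are not included.

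\section{Results}
None of the relations above depends on a parametrization of the form factors. To illustrate their size, we take central values from lattice QCD for $B\to K$ \cite{hpqcd} and from the combined sum-rule and lattice fit for $B\to K^*$ \cite{bsz}. We use $M_B=5.279$ GeV, $M_K=0.494$ GeV, $M_{K^*}=0.892$ GeV and $m_b/m_s=53.9$. Table~\ref{tab} lists the inputs and the ratios obtained by direct substitution. We have not propagated the form-factor uncertainties, which are estimated in \cite{blm3} at about 20\% for the $K^*$ rates.

\begin{table}[ht]
\caption{\label{tab}Form-factor inputs and resulting ratios, with $q^2$ in GeV$^2$. The last column is (\ref{Rt}) at $t=1$, the smallest $K^*/K$ ratio possible for $J=1$. Last digits are subject to rounding.}
\begin{ruledtabular}
\begin{tabular}{c|ccc|ccccccc|cccc}
$q^2$&$f_0$&$f_+$&$f_T$&$A_0$&$A_1$&$A_{12}$&$V$&$T_1$&$T_2$&$T_{23}$&$\Rp$&$R_L$&$R_T$&$R_1$\\ \hline
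1&0.340&0.351&0.351&0.392&0.304&0.270&0.398&0.330&0.318&0.679&1.07&1.16&0.14&1.14\\
4.41&0.372&0.430&0.428&0.485&0.329&0.287&0.488&0.405&0.343&0.725&1.00&1.14&0.63&1.07\\
8&0.414&0.546&0.541&0.623&0.364&0.308&0.623&0.518&0.377&0.789&0.88&1.13&1.14&0.95\\
12&0.476&0.743&0.733&0.856&0.419&0.339&0.860&0.713&0.432&0.892&0.67&1.15&1.75&0.76\\
16&0.562&1.079&1.060&1.254&0.503&0.381&1.276&1.051&0.519&1.056&0.34&1.15&2.26&0.36
\end{tabular}
\end{ruledtabular}
\end{table}

At all five points, $R_1$ slightly exceeds $\Rp$. For these inputs, the scalar-mediator ratio is thus the \emph{smallest ratio that any invisible sector of the form (\ref{L}) can produce}. Near $q^2=0$, this holds for any form factors. As $q^2\to0$, the vectors $u_K$ and $u_L$ align with the first axis, and $u_\perp$ and $u_\parallel$ with the second. The exact conditions $f_+(0)=f_0(0)$ and $8M_BM_{K^*}A_{12}(0)=(M_B^2-M_{K^*}^2)A_0(0)$ then give
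\begin{equation}
R_1(0)=\beta\,\frac{u_{L,1}^2}{u_{K,1}^2}=\Big(\frac{m_b+m_s}{m_b-m_s}\Big)^2\Rp(0)>\Rp(0).
\end{equation}

The Belle II excess is concentrated near $q^2=4.41$ GeV$^2$. At this point, in units of GeV$^2$,
\begin{equation}
u_K=(9.94,\,3.60),\quad u_L=(10.81,\,4.65),\quad u_\perp=(5.25,\,12.80),\quad u_\parallel=(6.03,\,13.13).
\end{equation}
One finds $R_{0.1}=1.04$ with $\Delta_{0.1}>0$, and $R_{-0.1}=1.09$ with $\Delta_{-0.1}<0$. Equation (\ref{bounds}) then reads
\begin{equation}
\label{band}
1.00\,G_K-0.1\,G_T\le G_L\le1.09\,G_K+0.1\,G_T.
\end{equation}
The near equality of the $K$ and $K^*$ yields found in \cite{blm1} thus extends to all sectors (\ref{L}), provided that only longitudinal $K^*$ mesons are counted and $G_T$ is not much larger than $G_K$. The band is narrow because $u_L$ is nearly parallel to $u_K$, as expected from the large-recoil form-factor relations \cite{charles}.

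The same numbers limit what the ratio can say about the mediator spin. A vector boson of mass 2.1 GeV with a pure vector coupling gives $G_{K^*}/G_K=R_L+R_T=1.77$, well above the scalar value, in line with \cite{blm2}. With vector and dipole couplings in the proportion $(1,-0.435)$, in the normalization of (\ref{u}), the four amplitudes become $8.38$, $8.79$, $-0.32$ and $0.32$. The ratio drops to $1.07$ and the transverse fraction to $0.3\%$. A transverse excess therefore establishes $J=1$, but its absence establishes $J=0$ only if such a dipole coupling is excluded.

For a narrow scalar of mass 2.1 GeV, the $K$ events fill $2.98<\qr/{\rm GeV}^2<5.87$ and the $K^*$ events fill $3.03<\qr/{\rm GeV}^2<5.82$. On the latter interval, the measured ratio is constant at $r=1.03$, whereas $\Rp(\qr)$ falls from $1.03$ to $0.96$. Relation (\ref{approx}) is then off by up to about 8\%, and it fails in the two edge strips, where the measured ratio vanishes. Equation (\ref{exact}) reproduces both features.

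Finally, consider the resonance fit of \cite{gaertner}, which gives a mass of 2.1 GeV and an invisible branching fraction ${\cal B}(B^+\to K^+X)=(9.2^{+1.8}_{-3.4})\times10^{-6}$.\footnote{We use this fit only as an example. Narrow states are also constrained by the dedicated Belle search \cite{bellefip}, outside its vetoed mass windows.} In the narrow-width limit, (\ref{floor}) requires ${\cal B}(B^+\to K^{*+}X)\gtrsim9\times10^{-6}$ at central values, for every choice of the couplings in (\ref{L}). Using isospin, $\tau_{B^0}/\tau_{B^+}=0.93$ and the SM value $7.9\times10^{-6}$ for the neutral mode \cite{kitahara}, we obtain
\begin{equation}
{\cal B}(B^0\to K^{*0}M_X)\gtrsim1.6\times10^{-5}.
\end{equation}
This is close to the Belle limit of $1.8\times10^{-5}$ \cite{belle17}. That limit assumes the SM spectrum and our inputs have sizeable errors, so we claim no exclusion. A more sensitive $K^*$ search would, however, test this explanation for all couplings in (\ref{L}) at once.

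\section{Conclusions}
We have derived relations between $B\to KM_X$ and $B\to K^*M_X$ that depend on the quark vertex but not on the content of the invisible sector:
\begin{itemize}
\item
For any sector coupled through (\ref{L}), the allowed spectra are exactly those of (\ref{region}). They obey the sharp bounds (\ref{bounds}), and in particular
\[
\frac{d\Gamma(B\to K^*M_X)}{dq^2}\ge\min\{\Rp,R_1\}\,\frac{d\Gamma(B\to KM_X)}{dq^2}.
\]
The coefficient is close to one in the region of the excess. A violation would require a coupling to $s_R$ or a quark operator other than the bilinears considered here.
\item
Without dipole couplings, the sum rule (\ref{sumrule}) holds for any mixture of neutrinos and scalar and vector mediators. If $s_R$ couplings are added, only (\ref{anychir}) remains.
\item
For a scalar mediator of any width, the exact formula (\ref{exact}) replaces the approximate relation (\ref{approx}). The general constraints take the exact form (\ref{measured}) in the variables accessible with an inclusive tag.
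\end{itemize}
We have not refitted the Belle II data. A numerical test of (\ref{measured}) requires the $K^*$ distributions, their efficiencies and the correlated form-factor uncertainties.

\end{document}
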